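\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}

\title[The final motions of a self-gravitating fluid]{A Convex Hull Principle and the Final Motions of a Self-Gravitating Fluid with Free Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the convex hull of a self-gravitating liquid or gas depends convexly on time, up to an error of order $(T^2\log T)^{1/3}$ on an interval of length $T$. The error depends only on the mass and on a lower bound for the pressure. No symmetry, smallness, smoothness or energy bound is required. We deduce fluid versions of the theorems of Marchal--Saari and von Zeipel on the $N$-body problem. In particular, the diameter of a global solution either grows at least linearly or is $O((t^2\log t)^{1/3})$, and the logarithm is sharp. Unless the expansion is superlinear, the rescaled convex hull and the rescaled density converge. The main tool is a maximum principle that selects planes across which gravity is weak.
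\end{abstract}

\maketitle

\section{Introduction}

An ideal fluid of mass $M$, moving in vacuum under its own gravity, has a density $\rho\ge0$, a velocity $u$ and a pressure $p$ that satisfy
\begin{equation}\label{EP}
\pa_t\rho+\dv(\rho u)=0,\qquad
\pa_t(\rho u)+\dv(\rho u\otimes u)+\nabla p=-\rho\nabla\phi,\qquad
\phi(t,x)=-G\int\frac{\rho(t,y)\,dy}{|x-y|}.
\end{equation}
In the free boundary problem the fluid fills a bounded domain $\D_t\subset\R^3$, whose boundary is carried by $u$, and $p=0$ on $\pa\D_t$. The fluid is a liquid if its boundary density is a constant $\bar\rho>0$, and a gas if that density is zero. In both cases the extension by zero solves \eqref{EP} in the sense of distributions on $\R^3$.

Ginsberg, Lindblad and Luo \cite{GLL} constructed solutions for a slightly compressible self-gravitating liquid on a short time interval. We ask what such solutions, and their weak continuations past shocks and collisions, can do over long times.

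Our assumption on the matter is that, for some constants $\kappa>0$ and $\rho_*\ge0$,
\begin{equation}\label{pressure}
p\ \ge\ \Pi(\rho):=\kappa\,(\rho-\rho_*)_+^{4/3}.
\end{equation}
This holds for every nonnegative equation of state with $\liminf_{\rho\to\infty}p/\rho^{4/3}>0$. Examples are the Tait liquids $p=K(\rho^\gamma-\bar\rho^\gamma)_+$ and the polytropes, both with $\gamma\ge4/3$, and white dwarfs of any mass. It also holds whenever $p\ge0$ and $\rho\le\rho_*$. Thus it covers incompressible liquids and the solutions of \cite{GLL}, as long as their pressure is nonnegative. Throughout, a \emph{solution} is a weak solution in the sense of Definition~\ref{def}, which incorporates \eqref{pressure}.

Let $\K_t$ be the closed convex hull of the support of $\rho(t)$, and let $B(r)$ be the closed ball of radius $r$ about the origin. For a unit vector $e$ and $0<m\le M$, set
\begin{equation}\label{xi}
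\xi(t,e,m)=\frac1m\max\Big\{\int e\cdot x\,f(x)\,\rho(t,x)\,dx:\ 0\le f\le1,\ \int f\rho\,dx=m\Big\}.
\end{equation}
This is the mean position of the leading portion of mass $m$ in the direction $e$. As $m\downarrow0$ it increases to the support function $\xi(t,e,0)=\sup_{x\in\K_t}e\cdot x$. Define the length
\begin{equation}\label{ell}
\ell(T)=\Big(GMT^2\,\log\big(2+G\rho_*T^2+GM^{2/3}/\kappa\big)\Big)^{1/3}.
\end{equation}
Up to the logarithm, this is the distance from which a particle falls onto a point mass $M$ in time $T$. Our main result is the following.

\begin{theorem}[Convex hull principle]\label{main}
There is an absolute constant $C$ such that every solution on $[t_0,t_1]$ satisfies
\begin{equation}\label{convex}
\xi(t,e,m)\le(1-\theta)\,\xi(t_0,e,m)+\theta\,\xi(t_1,e,m)+C\ell(t_1-t_0),\qquad t=(1-\theta)t_0+\theta t_1,
\end{equation}
for all $0<\theta<1$, all unit vectors $e$ and all $0\le m\le M$. In particular, if $\K_{t_0}$ and $\K_{t_1}$ are bounded, then
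\[
\K_t\subset(1-\theta)\K_{t_0}+\theta\K_{t_1}+B\big(C\ell(t_1-t_0)\big).
\]
\end{theorem}

The error involves no norm of the solution, not even its energy. The theorem therefore applies to a star that is collapsing or breaking into fragments.

To state the consequences, let $v_c$ be the constant velocity of the center of mass. Let $\mu_t$ be the image of $\rho(t,x)\,dx$ under $x\mapsto x/t$. Weak convergence of measures means convergence against bounded continuous functions.

\begin{theorem}[Final motions]\label{final}
Consider a solution on $[0,\infty)$ with $\K_0$ bounded, and let $t\to\infty$.
\begin{enumerate}
\item[(i)] Either $t^{-1}\int|x|\rho\,dx\to\infty$, or $\mu_t$ converges weakly to a measure $\mu$ of mass $M$.
\item[(ii)] The limit $d=\lim t^{-1}\diam\K_t$ exists in $[0,\infty]$. If $d<\infty$, then $\mu$ exists, and $t^{-1}\K_t$ converges in the Hausdorff distance to the convex hull $\K_\infty$ of the support of $\mu$. Moreover
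\begin{equation}\label{inclusion}
\K_t\subset\K_0+t\K_\infty+B(C\ell(t))\qquad\text{for all }t>0,
\end{equation}
with an absolute constant $C$.
\item[(iii)] Consequently, either the diameter grows at least linearly, or $\K_t\subset\K_0+tv_c+B(C\ell(t))$ for all $t>0$.
\end{enumerate}
\end{theorem}

Thus no fluid spreads at a rate such as $t^{3/4}$ or $t/\log t$. If the diameter exceeds $\diam\K_0+2C\ell(t)$ at a single time, then linear or faster expansion must follow. Section~\ref{sharp} shows that the rate $(t^2\log t)^{1/3}$ is attained by an incompressible liquid. It also shows that, in our class of solutions, the exponent $4/3$ in \eqref{pressure} cannot be lowered.

\begin{theorem}[Finite lifespan]\label{finite}
Consider a solution on $[0,T)$ with $T<\infty$, and let $t\uparrow T$. Either $\int|x|\rho\,dx\to\infty$, or $\rho(t)\,dx$ converges weakly to a measure. Either $\diam\K_t\to\infty$, or $\K_t$ converges in the Hausdorff distance.
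\end{theorem}

When the energy controls the density, the limit $\mu$ always exists and can be interpreted. Its atoms are clusters that obey the virial theorem. The rest is a cold cloud that moves with velocity $x/t$. For a barotropic fluid put
\[
E(t)=\int\Big(\tfrac12\rho|u|^2+Q(\rho)+\tfrac12\rho\phi\Big)dx,\qquad Q(\rho)=\rho\int_0^\rho\frac{p(s)}{s^2}\,ds,
\]
where for a liquid we set $p=0$ below $\bar\rho$.

\begin{theorem}\label{stars}
Suppose that $p(\rho)\ge0$, and that $p(\rho)/\rho^{4/3}$ is nondecreasing and tends to infinity. Consider a barotropic solution on $[0,\infty)$ with $\K_0$ bounded and $E(t)\le E_0$ for a.e.\ $t$. Then $\mu_t\to\mu$ weakly, with convergence of second moments. There is a constant $C'$ such that for every bounded continuous $f\ge0$,
\begin{gather}
\limsup_{t\to\infty}\int f(x/t)\,\rho|\phi|\,dx\le C'\sup_v f(v)\,\mu(\{v\})^{2/3},\label{atoms}\\
\lim_{T\to\infty}\frac1T\int_T^{2T}\!\!\int f(x/t)\Big(\rho\,|u-x/t|^2+3p-\tfrac12\rho|\phi|\Big)dx\,dt=0.\label{cluster}
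\end{gather}
In addition:
\begin{enumerate}
\item[(a)] If $E_0<0$, then $\mu$ has an atom, and there are $R,m_0>0$ such that at almost every time some ball of radius $R$ contains mass at least $m_0$.
\item[(b)] If $E(t)=E_0$ for a.e.\ $t$, then $\frac12\int|v|^2d\mu\ge E_0$. So if $E_0>\frac12M|v_c|^2$, a positive amount of mass recedes linearly from the center of mass.
\item[(c)] For a classical liquid, either the area of $\pa\D_t$ tends to infinity or $\mu$ is purely atomic.
\end{enumerate}
\end{theorem}

These are a priori results. We do not construct global solutions, and we do not claim that a cluster converges to a steady state.

The local theory for compressible liquids is developed in \cite{L,GLL,LZ}. Global expanding gaseous stars were constructed by Had\v zi\'c and Jang \cite{HJ1,HJ2}, and global spherically symmetric weak solutions by Chen, He, Wang and Yuan \cite{CHWY}. For general solutions, the closest results known to us come from the virial identity for $\int|x|^2\rho\,dx$. It gives a linear \emph{lower} bound on the diameter under a sign condition, such as positive energy. See Sideris \cite{Sid} without gravity, Deng, Liu, Yang and Yao \cite{DLYY} with gravity, and the recent extensions \cite{CCL,CCCY}. That method does not give an upper bound or a limit.

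Theorems~\ref{final} and \ref{finite} are modeled on celestial mechanics. Marchal and Saari \cite{MS} proved that a global solution of the $N$-body problem either expands superlinearly or satisfies $x_i=v_it+O(t^{2/3})$. Von Zeipel \cite{vZ} proved that at a finite time singularity the configuration either converges or becomes unbounded. These arguments use that there are finitely many ways to group the bodies into clusters. They do not pass to a continuum, and Section~\ref{sharp} shows that for point masses the best constant in \eqref{convex} diverges with $N$.

\subsection{The setup for the proof}
Consider the moment $\int(x_1-a(t))_+\rho\,dx$ of the matter beyond a moving plane. Its second time derivative has three parts:
\begin{itemize}
\item the flux of momentum through the plane, which is nonnegative;
\item the term $-a''m$, where $m$ is the mass beyond the plane;
\item minus the total attraction $F$ between the two sides.
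\end{itemize}
Without gravity the moment is convex when $a$ is affine. This is a form of the positivity of the mass--momentum tensor, which is exploited in \cite{Serre}. With gravity we need $F\le\omega m$ for a small $\omega$, so that we can take $a''=-\omega$. This fails for a plane that cuts through a star.

We therefore let the solution choose the plane, by maximizing the moment minus a quartic penalty. At a maximum point there is little mass near the plane, on every scale. Each dyadic scale then contributes a controlled amount to $F$, which produces the logarithm. We smooth the plane over a width proportional to $m^{1/3}$, and the attraction below that width is absorbed by the pressure. This is where the exponent $4/3$ enters.

The idea of ignoring forces inside clusters by taking a maximum of convex functions is due to Graf \cite{Graf}, and Derezi\'nski \cite{Der} used it in $N$-body scattering. Extracting second derivative bounds from contact with a barrier is standard in the theory of viscosity solutions \cite{CC}.

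\section{Weak solutions and the virial identity}

\begin{definition}\label{def}
A \emph{solution} on an interval $J$ is a triple $(\rho,u,\mathbb S)$ with the following properties.
\begin{enumerate}
\item For each $t\in J$, $\rho(t)$ is a nonnegative function with integral $M$ and finite first moment. The map $t\mapsto\rho(t)\,dx$ is weakly continuous.
\item $\mathbb S$ is a symmetric matrix valued measure on $J\times\R^3$ with $\mathbb S\ge\Pi(\rho)I\,dx\,dt$. The measure $\mathbb T=\rho u\otimes u\,dx\,dt+\mathbb S$ is finite on $J'\times\R^3$ for every compact $J'\subset J$.
\item The continuity equation holds in the sense of distributions, and for all test vector fields $Z$,
\[
\iint\rho u\cdot\pa_tZ\,dx\,dt+\int\nabla Z:d\mathbb T=\frac G2\iiint\frac{(x-y)\cdot(Z(t,x)-Z(t,y))}{|x-y|^3}\rho(t,x)\rho(t,y)\,dx\,dy\,dt.
\]
\end{enumerate}
The solution is \emph{barotropic} if $\mathbb S=p(\rho)I\,dx\,dt$.
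\end{definition}

For \eqref{EP} we have $\mathbb S=pI\,dx\,dt$, and $p$ may also depend on an entropy. The inequality in (2) further allows the Reynolds stress of dissipative solutions, as in \cite{BFH}.

From now on we choose units so that $G=M=1$. This replaces $\kappa$ by $\kappa/(GM^{2/3})$ and $\rho_*T^2$ by $G\rho_*T^2$, which accounts for \eqref{ell}. We write $\rho(A)=\int_A\rho\,dx$.

The Hardy--Littlewood--Sobolev inequality $\iint f(x)f(y)|x-y|^{-1}\le C\|f\|_{6/5}^2$ \cite{LL} and H\"older's inequality give, for $f\ge0$,
\begin{equation}\label{HLS}
\iint\frac{f(x)f(y)}{|x-y|}\,dx\,dy\le C\Big(\int f\Big)^{2/3}\int f^{4/3}.
\end{equation}
Treating $\rho\le2\rho_*$ and $\rho>2\rho_*$ separately, we also have
\begin{equation}\label{split}
\rho^{4/3}\le C\kappa^{-1}\Pi(\rho)+C\rho_*^{1/3}\rho .
\end{equation}
Hence $\rho(t)\in L^{4/3}$ for a.e.\ $t$, and the gravitational energy is locally integrable in time. So the integral in (3) converges. Since $\rho u$ is integrable locally in time, the continuity equation shows that $t\mapsto\int f\rho\,dx$ is continuous, uniformly over $1$-Lipschitz functions $f$.

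\begin{lemma}\label{virial}
Let $g(t,x)$ be smooth and suppose that, locally uniformly in $t$,
\[
|g|+|g_t|+|g_{tt}|\le C(1+|x|)^k,\qquad|\nabla g|+|\nabla g_t|\le C(1+|x|)^{k-1},\qquad|\nabla^2g|\le C.
\]
Here $k=1$, or $k=2$ if the second moment of $\rho$ is locally bounded. Then, in the sense of distributions in $t$,
\[
\frac{d^2}{dt^2}\int g\rho\,dx=\int(g_{tt}+2u\cdot\nabla g_t)\rho\,dx+\int\nabla^2g:d\mathbb T-\frac12\iint\frac{(x-y)\cdot(\nabla g(x)-\nabla g(y))}{|x-y|^3}\rho(x)\rho(y)\,dx\,dy.
\]
\end{lemma}

\begin{proof}
If $g$ has compact support in $x$, apply the continuity equation to $g$ and $g_t$, and the momentum equation to $\nabla g$. In general, multiply $g$ by a cutoff function of $x/R$. The assumed bounds hold uniformly in $R$, so dominated convergence applies.
\end{proof}

Taking $g$ linear shows that the center of mass moves with constant velocity.

We also record some elementary facts about \eqref{xi}. Let $q$ be the nonincreasing rearrangement on $(0,1)$ of $e\cdot x$ with respect to $\rho\,dx$. Put $N(t,s)=\int(e\cdot x-s)_+\rho\,dx$. Then
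\begin{equation}\label{dual}
m\,\xi(t,e,m)=\int_0^mq=\inf_s\big(N(t,s)+ms\big),\qquad N(t,s)=\sup_{0<m\le1}m\big(\xi(t,e,m)-s\big).
\end{equation}
We write $\xi_\nu(e,m)$ for the quantity \eqref{xi} formed with a probability measure $\nu$.

\section{Estimates for the gravitational force across a plane}

Fix an even function $0\le\varphi\in C_c^\infty(-1,1)$ with integral one, and set
\[
h_\delta(\eta)=\int(\eta+\delta\zeta)_+\varphi(\zeta)\,d\zeta,\qquad\text{so that}\qquad0\le h_\delta'\le1,\quad h_\delta''(\eta)=\delta^{-1}\varphi(\eta/\delta).
\]
The attraction across the plane $x_1=a$, smoothed at scale $\delta$, is
\begin{equation}\label{F}
F=\frac12\iint\frac{(x_1-y_1)\big(h_\delta'(x_1-a)-h_\delta'(y_1-a)\big)}{|x-y|^3}\rho(x)\rho(y)\,dx\,dy.
\end{equation}

\begin{lemma}\label{force}
For every $C_0\ge1$ there are $c_1\in(0,\frac12]$ and $C_1$ with the following property. Let $0<z\le\beta$ and put
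\begin{equation}\label{eps}
\ve=c_1\min\big\{1,\ \kappa^{3/2},\ (\rho_*\beta^3)^{-1/2}\big\},\qquad\delta=\ve z,\qquad w=z/\beta.
\end{equation}
Let $\rho\in L^{4/3}$ be a probability density such that, for $r=2^k\delta$ with $k=0,1,2,\dots$,
\begin{equation}\label{thin}
\rho(|x_1-a|\le r)\le C_0\frac{r(z+r)^2}{\beta^3},\qquad\qquad\rho(x_1>a-\delta)\le C_0w^3.
\end{equation}
Then
\[
F\le\int h_\delta''(x_1-a)\,\Pi(\rho)\,dx+C_1\frac{w^3}{\beta^2}\log\frac1\ve .
\]
\end{lemma}

\begin{proof}
Take $a=0$ and write $h=h_\delta$ and $n(r)=\rho(|x_1|\le r)$. Constants may depend on $C_0$, but not on $c_1$. We divide the pairs $(x,y)$ according to the size of $R=\max(|x_1|,|y_1|)$.

\emph{Pairs with $R\le2\delta$.} Let $n_0=n(2\delta)$. By \eqref{thin},
\begin{equation}\label{n0}
n_0\le C\ve w^3,\qquad n_0/\delta\le Cw^2/\beta.
\end{equation}
Since $|h'''|\le C\delta^{-2}$, the kernel in \eqref{F} is at most
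\[
\frac{\min(h''(x_1),h''(y_1))}{|x-y|}+\frac C{\delta^2}.
\]
Write the minimum as $\int_0^\infty1_{h''(x_1)>\tau}1_{h''(y_1)>\tau}\,d\tau$, and apply \eqref{HLS} to $f=\rho1_{h''>\tau}$, which has mass at most $n_0$. Using \eqref{split} and $\int h''\rho\le Cn_0/\delta$, we find that these pairs contribute at most
\[
Cn_0^{2/3}\int h''\rho^{4/3}+C\frac{n_0^2}{\delta^2}
\le\frac{C\ve^{2/3}}\kappa\int h''\Pi(\rho)+C\rho_*^{1/3}\ve^{2/3}\frac{w^4}\beta+C\frac{w^4}{\beta^2}.
\]
For small $c_1$, \eqref{eps} gives $C\ve^{2/3}\le\kappa$ and $\rho_*^{1/3}\ve^{2/3}\le1/\beta$. The contribution is then at most $\int h''\Pi(\rho)+Cw^4/\beta^2$.

\emph{Pairs with $r/2<R\le r$, where $r=2^k\delta$ and $k\ge2$.} The kernel vanishes unless the interval between $x_1$ and $y_1$ meets $(-\delta,\delta)$. In that case $\max(x_1,y_1)>-\delta$ and $|x_1-y_1|\ge R-\delta\ge r/4$, so the kernel is at most $16/r^2$. These pairs therefore contribute at most
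\[
Cr^{-2}\min\big(n(r),w^3\big)\,n(r).
\]
If $r\le z$, then $n(r)\le Crw^2/\beta$, and the contribution is at most $Cw^4/\beta^2$. There are at most $\log_2(1/\ve)$ such scales. If $r>z$, then $n(r)\le C\min(r^3/\beta^3,1)$, and the sum over these dyadic scales is at most
\[
Cw^3\sum_r\min\big(r\beta^{-3},r^{-2}\big)\le Cw^3/\beta^2.
\]
Since $w\le1$ and $\ve\le\frac12$, the lemma follows.
\end{proof}

\section{The maximum principle}

Let $\beta>0$ and $0<\ve\le\frac12$. For a probability density $\rho$ with finite first moment, $s\in\R$ and $z\ge0$, define
\[
H(z)=\iint\big(x_1-s+z(1+\ve\zeta)\big)_+\varphi(\zeta)\rho(x)\,d\zeta\,dx,\qquad
\Psi=\max_{z\ge0}\Big(H(z)-\frac{z^4}{4\beta^3}\Big).
\]
For $z>0$ we have $H(z)=\int h_{\ve z}(x_1-s+z)\rho\,dx$. So varying $z$ moves the plane and changes its width at the same time. In this section $N(s)=\int(x_1-s)_+\rho\,dx$.

\begin{lemma}\label{contact}
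The maximum is attained at some $z\in[0,\beta]$, and
\begin{equation}\label{sandwich}
N(s)\le\Psi\le N(s-2\beta).
\end{equation}
If $z=0$, then $\Psi=0$. If $z>0$, put $a=s-z$, $\delta=\ve z$ and $w=z/\beta$. Then \eqref{thin} holds with an absolute constant, and
\begin{equation}\label{mass}
\int h_\delta'(x_1-a)\rho\,dx\ge w^3/2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\nu$ be the image of the measure $(1+\ve\zeta)\varphi(\zeta)\rho(x)\,d\zeta\,dx$ under the map
\[
(\zeta,x)\mapsto U=\frac{s-x_1}{1+\ve\zeta}.
\]
It is a probability measure, because $\varphi$ is even, and it has no atoms. We have
\[
H(z)=\int(z-U)_+\,d\nu(U),\qquad H'(z)=\nu((-\infty,z])\le1.
\]
Hence the maximum is attained in $[0,\beta]$, and \eqref{sandwich} follows. If it is attained at $z=0$, then $H'(0)=0$, so $\Psi=H(0)=0$.

Suppose it is attained at $z>0$. Then $\nu((-\infty,z])=w^3$. For every $z'\ge0$, maximality and Taylor's formula for the penalty give
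\[
H(z')-H(z)-H'(z)(z'-z)\le\frac{3\max(z,z')^2}{2\beta^3}(z'-z)^2.
\]
The left side is the integral of $|z'-U|\,d\nu(U)$ over the interval between $z$ and $z'$. Taking $z'=z+2r$ gives $\nu([z,z+r])\le6r(z+2r)^2/\beta^3$. Taking $z'=z-2r$ gives $\nu([z-r,z])\le6rz^2/\beta^3$ when $r\le z/2$. For $r>z/2$ the same bound follows from $\nu((-\infty,z])=w^3$. Therefore
\begin{equation}\label{nu}
\nu([z-r,z+r])\le30\,r(z+r)^2/\beta^3\qquad\text{for all }r>0.
\end{equation}

To return to $\rho$, note that
\[
z-U=\frac{x_1-a+\delta\zeta}{1+\ve\zeta}.
\]
If $r\ge\delta$ and $|x_1-a|\le r$, then $|z-U|\le4r$ for all $|\zeta|\le1$. So \eqref{nu} gives the first bound in \eqref{thin}. If $x_1\ge a+\delta$, then $U\le z$ for all $|\zeta|\le1$, so $\rho(x_1\ge a+\delta)\le w^3$. Adding the first bound with $r=\delta$ gives the second. Finally,
\[
\int h_\delta'(x_1-a)\rho\,dx=\iint1_{U<z}\,\varphi\rho\,d\zeta\,dx\ge\frac{w^3}{1+\ve}.\qedhere
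\]
\end{proof}

Fix $C_0\geq1$ to be twice the absolute constant of Lemma~\ref{contact}. Let $c_1$ and $C_1$ be the corresponding constants of Lemma~\ref{force}. Given $\beta$, define $\ve$ by \eqref{eps} and put
\[
\omega=4C_1\beta^{-2}\log(1/\ve).
\]

\begin{prop}\label{maxprinciple}
Consider a solution on $[t_0,t_1]$, and let $s(t)$ satisfy $s''=-\omega$. Let $\Psi(t)$ be the quantity above, formed with $\rho(t)$ and $s(t)$. Then $\Psi$ is convex on $[t_0,t_1]$.
\end{prop}

\begin{proof}
The function $\Psi$ is continuous, since $H(t,z)$ is continuous in $t$ uniformly for $z\in[0,\beta]$. A continuous function is convex if it has a local supporting line at every interior point. Indeed, otherwise its difference from some chord has a positive maximum, and there is no local supporting line at the leftmost maximum point.

Fix $t_*\in(t_0,t_1)$ and a maximizer $z$ at time $t_*$. If $z=0$, then $\Psi(t_*)=0$ and $\Psi\ge0$, so zero is a supporting line.

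If $z>0$, keep $z$ fixed and put $a(t)=s(t)-z$, $\delta=\ve z$ and $w=z/\beta$. Then
\[
\Psi(t)\ge H(t,z)-\frac{z^4}{4\beta^3},\qquad H(t,z)=\int h_\delta(x_1-a(t))\rho\,dx,
\]
with equality at $t_*$. It suffices to show that $H(\cdot,z)$ is convex near $t_*$. By Lemma~\ref{virial},
\begin{align}
\pa_t^2H&=\int h_\delta''\,\rho(u_1-a')^2\,dx+\int h_\delta''\,d\mathbb S_{11}+\omega\int h_\delta'\rho\,dx-F(t)\notag\\
&\ge\int h_\delta''\,\Pi(\rho)\,dx+\omega\int h_\delta'\rho\,dx-F(t).\label{Htt}
\end{align}
By Lemma~\ref{contact}, at time $t_*$ we have \eqref{mass}, and we have \eqref{thin} with the constant $C_0/2$. The first condition in \eqref{thin} is automatic for $r\ge\beta$, so only finitely many conditions are involved. The masses in them are continuous in $t$, because $\rho(t)$ is weakly continuous and gives no mass to planes.

Hence, for $t$ near $t_*$, \eqref{thin} holds with the constant $C_0$, and $\int h_\delta'\rho\,dx\ge w^3/4$. By Lemma~\ref{force} and the choice of $\omega$, the right side of \eqref{Htt} is nonnegative for a.e.\ such $t$.
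\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
After a rotation we may take $e=e_1$. Put $T=t_1-t_0$ and $\beta=\ell(T)$. Thus $\beta^3=T^2L$, where $L=\log(2+\rho_*T^2+1/\kappa)\ge\log2$. By \eqref{eps} we have $\log(1/\ve)\le CL$, and so
\[
\omega T^2\le CT^2L/\beta^2=C\beta.
\]
Given $s_0,s_1\in\R$, let $s(t)$ solve $s''=-\omega$ with $s(t_i)=s_i+2\beta$. At $t=(1-\theta)t_0+\theta t_1$ we have
\[
s(t)\le(1-\theta)s_0+\theta s_1+2\beta+\omega T^2/8.
\]
By Proposition~\ref{maxprinciple} and \eqref{sandwich},
\[
N(t,s(t))\le\Psi(t)\le(1-\theta)N(t_0,s_0)+\theta N(t_1,s_1).
\]
For $m>0$, \eqref{dual} now gives
\[
\xi(t,e,m)\le s(t)+\frac{N(t,s(t))}m\le(1-\theta)\Big(s_0+\frac{N(t_0,s_0)}m\Big)+\theta\Big(s_1+\frac{N(t_1,s_1)}m\Big)+C\beta.
\]
Taking the infimum over $s_0$ and $s_1$ proves \eqref{convex}. The constant is independent of $m$, so we may let $m\downarrow0$. The resulting inequality between support functions is the stated inclusion.
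\end{proof}

\section{The motion at the end of the lifespan}

\begin{lemma}\label{limit}
Let $\nu_t$ be probability measures on $\R^3$ with finite first moments. Suppose that $\xi_{\nu_t}(e,m)$ has a finite limit for every $e$ and every $m\in(0,1)$. Then $\nu_t$ converges weakly to a probability measure.
\end{lemma}

\begin{proof}
The concave functions $m\mapsto m\,\xi_{\nu_t}(e,m)$ converge pointwise on $(0,1)$, so their derivatives converge almost everywhere. By \eqref{dual}, these derivatives are the rearrangements of $e\cdot x$. Hence the law of $e\cdot x$ converges for every $e$. The family $\nu_t$ is therefore asymptotically tight, and its Fourier transform converges pointwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{final}]
Fix $e$ and $m>0$, and put $f(t)=(\xi(t,e,m)-\xi(0,e,m))/t$. For $t\le t'\le2t$, Theorem~\ref{main} on $[0,t']$ gives
\[
f(t)\le f(t')+C\ell(2t)/t.
\]
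We iterate this over dyadic times. Since $\ell(2^kt)\le2^{2k/3}(1+2k)^{1/3}\ell(t)$, the errors are summable, and
\[
f(t)\le f(t')+C\ell(t)/t\qquad\text{for all }t'\ge t.
\]
As $\ell(t)/t\to0$, it follows that $\limsup f\le\liminf f$. Thus $\xi_\infty(e,m)=\lim\xi(t,e,m)/t$ exists in $(-\infty,\infty]$, and
\begin{equation}\label{upper}
\xi(t,e,m)\le\xi(0,e,0)+t\,\xi_\infty(e,m)+C\ell(t)\qquad\text{for all }t>0.
\end{equation}

Suppose that $\liminf t^{-1}\int|x|\rho\,dx<\infty$. Since $\xi\le m^{-1}\int|x|\rho\,dx$, every $\xi_\infty(e,m)$ is finite. Lemma~\ref{limit} applied to $\mu_t$ proves (i).

Suppose next that $\liminf t^{-1}\diam\K_t<\infty$. The center of mass lies in $\K_t$, so $\K_{t_n}\subset B(Rt_n)$ for some $R$ and some sequence $t_n\to\infty$. Hence $\xi_\infty(e,m)\le R$ for all $e$ and $m$. Letting $m\downarrow0$ in \eqref{upper} shows that the measures $\mu_t$ with $t\ge1$ are supported in a fixed ball. By (i) they converge to some $\mu$, and
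\[
\xi_\infty(e,m)=\xi_\mu(e,m)\le\sup_{v\in\K_\infty}e\cdot v.
\]
Inserting this in \eqref{upper} and letting $m\downarrow0$ gives \eqref{inclusion}. Conversely, every point in the support of $\mu$ is a limit of points in the supports of $\mu_t$. So $t^{-1}\K_t\to\K_\infty$ and $d=\diam\K_\infty$. In the remaining case $d=\infty$. This proves (ii).

If $d=0$, then $\K_\infty=\{v_c\}$, which gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
Fix $e$ and $m\in[0,1]$, and write $\xi(t)=\xi(t,e,m)$. This function is bounded below, because it is at least the corresponding coordinate of the center of mass.

Suppose that $\liminf\xi<b<b'<\limsup\xi$ as $t\uparrow T$. Then there are times $t_0<t<t_1$, arbitrarily close to $T$, with $\xi(t_0),\xi(t_1)<b$ and $\xi(t)>b'$. This contradicts \eqref{convex}, since $\ell(t_1-t_0)\to0$. So $\xi(t)$ has a limit in $(-\infty,\infty]$.

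If $\liminf\int|x|\rho\,dx<\infty$, the limits are finite for $m>0$, and Lemma~\ref{limit} applies. If $\liminf\diam\K_t<\infty$, they are finite for $m=0$. Taking $e=\pm e_i$ shows that the sets $\K_t$ are then uniformly bounded near $T$. Their support functions are equi-Lipschitz and converge pointwise, hence uniformly.
\end{proof}

\begin{remark}
Softer equations of state can be treated if the density does not grow too fast. Suppose only that $p\ge0$ and $\sup_x\rho\le C\exp(t^\alpha)$ for some $0<\alpha<1$. Apply Theorem~\ref{main} on $[0,t']$ with $\rho_*=C\exp(t'^\alpha)$ and $\kappa=1$. The errors are still summable over dyadic times. So Theorem~\ref{final} holds with $C\ell(t)$ replaced by a constant times $(1+t)^{(2+\alpha)/3}$.
\end{remark}

\section{Solutions with bounded energy}

We introduce the stress relative to the velocity $x/t$ and the gravitational stress:
\[
\mathbb P=\rho\,(u-x/t)\otimes(u-x/t)\,dx\,dt+\mathbb S,\qquad
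\mathbb W=\frac12\rho(x)\int\frac{(x-y)\otimes(x-y)}{|x-y|^3}\rho(y)\,dy.
\]
Both are positive semidefinite, and $\tr\mathbb W=\frac12\rho|\phi|$. Fix $0\le\chi\in C_c^\infty(0,\infty)$. Let $\mathsf P_T$ and $\mathsf W_T$ be the images of $T^{-1}\chi(t/T)\mathbb P$ and $T^{-1}\chi(t/T)\mathbb W\,dx\,dt$ under $(t,x)\mapsto x/t$.

\begin{prop}\label{bounded}
Consider a solution on $[0,\infty)$ with $\K_0$ bounded, and suppose that $\int(\rho|u|^2+\rho^{4/3})\,dx\le A$ for a.e.\ $t$. Then $\mu_t\to\mu$ weakly, with convergence of second moments, and \eqref{atoms} holds with $C'=CA$. Moreover
\begin{equation}\label{tensor}
\int f\,d(\mathsf P_T-\mathsf W_T)\to0\qquad\text{as }T\to\infty,
\end{equation}
for every bounded continuous $f$.
\end{prop}

\begin{proof}
By lower semicontinuity, $\int\rho^{4/3}\,dx\le A$ for every $t$.

\emph{Second moments.} The continuity equation, applied to the squares of bounded $1$-Lipschitz approximations of $|x|$, gives $(\int|x|^2\rho)^{1/2}\le C+A^{1/2}t$. So the second moments of $\mu_t$ are bounded for $t\ge1$. By Theorem~\ref{final}, $\mu$ exists, and $\xi_\infty=\xi_\mu$ by uniform integrability of $|v|$.

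By \eqref{upper}, $\xi_{\mu_t}(e,m)\le\xi_\mu(e,m)+\sigma_t$, where $\sigma_t\to0$ is independent of $e$ and $m$. By \eqref{dual} this implies
\[
\int(e\cdot v-\sigma_t-s)_+\,d\mu_t\le\int(e\cdot v-s)_+\,d\mu\qquad\text{for all }s.
\]
Integrating over $s>0$ and summing over $e=\pm e_i$ gives $\limsup\int|v|^2d\mu_t\le\int|v|^2d\mu$. The reverse inequality follows from Fatou's lemma.

\emph{Proof of \eqref{atoms}.} This is a concentration argument of the type introduced by Lions \cite{Lions}. Tile $\R^3$ by cubes $\mathcal C$ of side $\eta$, and let $\mathcal C^*$ be the closed concentric cube of side $3\eta$. If $x/t\in\mathcal C$ and $|x-y|<\eta t$, then $y/t\in\mathcal C^*$. Applying \eqref{HLS} on each set $t\mathcal C^*$, and using that these sets have bounded overlap, we get
\begin{equation}\label{cubes}
\int f(x/t)\,\rho|\phi|\,dx\le\frac{\sup f}{\eta t}+CA\,\sup_{\mathcal C}\Big(\mu_t(\mathcal C^*)^{2/3}\sup_{\mathcal C}f\Big).
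\end{equation}
By weak convergence and tightness, the upper limit of the right side as $t\to\infty$ is at most the last term with $\mu$ in place of $\mu_t$. Now let $\eta\to0$. Along a subsequence, nearly maximizing cubes either tend to infinity, in which case their mass tends to zero, or shrink to a point. This proves \eqref{atoms}.

\emph{Proof of \eqref{tensor}.} Let $g\in C_c^\infty(\R^3)$ or $g=|v|^2/2$, and put $b(t)=\int g\,d\mu_t$. Lemma~\ref{virial}, applied to $tg(x/t)$, gives
\[
t\,(tb)''=\int\nabla^2g(x/t):d\mathbb P-\int\nabla^2g(x/t):\mathbb W\,dx+O(1/t).
\]
For the last two terms we used
\[
\big|t\nabla g(x/t)-t\nabla g(y/t)-\nabla^2g(x/t)(x-y)\big|\le C|x-y|^2/t.
\]
Since $b(t)$ has a limit $b_\infty$,
\[
\frac1T\int\chi(t/T)\,t\,(tb)''\,dt=\int(\tau\chi)''\,\tau\,b(T\tau)\,d\tau\to b_\infty\int\tau\,(\tau\chi)''\,d\tau=0.
\]
Therefore
\begin{equation}\label{divdiv}
\int\nabla^2g:d(\mathsf P_T-\mathsf W_T)\to0.
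\end{equation}
The measures $\mathsf W_T$ are bounded by \eqref{HLS}, and asymptotically tight by \eqref{atoms}. By \eqref{divdiv} with $g=|v|^2/2$, the measures $\mathsf P_T$ are also bounded. Along a subsequence of any sequence $T\to\infty$, we have $\mathsf W_T\to\mathsf W$ weakly and $\mathsf P_T\to\mathsf P$ vaguely, with
\begin{equation}\label{trace}
\tr\mathsf P(\R^3)\le\lim\tr\mathsf P_T(\R^3)=\tr\mathsf W(\R^3).
\end{equation}
By \eqref{atoms}, the complement of the finite set $\{v:\mu(\{v\})\ge\lambda\}$ has $\tr\mathsf W$-measure at most $CA\lambda^{2/3}$. So $\mathsf W$ is purely atomic.

Fix $v_0$ and a symmetric matrix $\mathbb B$, and choose $g_0\in C_c^\infty$ with $\nabla^2g_0(0)=\mathbb B$. Use $g(v)=\eta^2g_0((v-v_0)/\eta)$ in the limit of \eqref{divdiv}, and let $\eta\to0$. Dominated convergence gives $\mathsf P(\{v_0\})=\mathsf W(\{v_0\})$. Hence $\mathsf P-\mathsf W$ is positive semidefinite. By \eqref{trace} it vanishes, and $\mathsf P_T$ loses no mass at infinity. This proves \eqref{tensor}.
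\end{proof}

\begin{proof}[Proof of Theorem~\ref{stars}]
The hypotheses on $p$ imply \eqref{pressure}. They also give $p(\rho/2)\le Q(\rho)\le3p(\rho)$, so $Q/\rho^{4/3}\to\infty$. By \eqref{HLS},
\[
\frac12\int\rho|\phi|\,dx\le\frac12\int Q(\rho)\,dx+C.
\]
The energy inequality therefore bounds $\int(\rho|u|^2+\rho^{4/3})\,dx$, and Proposition~\ref{bounded} applies.

The trace of \eqref{tensor} is \eqref{cluster} with a smooth cutoff in time. To obtain \eqref{cluster} itself, squeeze $1_{[1,2]}$ between two such cutoffs. This is allowed because $\tr\mathbb P\ge0$ and $\int\rho|\phi|\,dx$ is bounded.

(a) For a.e.\ $t$ we have $\int\rho|\phi|\,dx\ge2|E_0|$. So \eqref{atoms} with $f=1$ shows that $\mu$ has an atom. By \eqref{cubes} with $f=1$ and $\eta t=1/|E_0|$, some cube of side $3/|E_0|$ contains mass at least $c(|E_0|/A)^{3/2}$.

(b) Put $b(t)=\frac12\int|v|^2d\mu_t$. The continuity equation gives
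\[
\frac12\int\rho|u|^2\,dx=\frac12\int\rho|u-x/t|^2\,dx+tb'+b.
\]
Since $Q\le3p$, it follows that
\[
E_0\le b+tb'+\int\Big(\rho|u-x/t|^2+3p-\tfrac12\rho|\phi|\Big)dx.
\]
Average this against $T^{-1}\chi(t/T)$, with $\int\chi=1$. The average of $tb'$ tends to zero because $b$ converges. The average of the last term tends to zero by \eqref{tensor}. Hence $E_0\le\frac12\int|v|^2d\mu$. Since the mean of $\mu$ is $v_c$, the last assertion of (b) follows.

(c) Suppose that the area is bounded along a sequence $t_n\to\infty$. Tile space by unit cubes, and fix $0<\lambda<\frac12$. Since $|\D_t|\le1/\bar\rho$, at most $1/(\bar\rho\lambda)$ cubes meet $\D_{t_n}$ in a volume larger than $\lambda$.

By the relative isoperimetric inequality, the part of $\D_{t_n}$ in all the other cubes has volume at most $C\lambda^{1/3}|\pa\D_{t_n}|$. By H\"older's inequality its mass is at most $C\lambda^{1/12}$. After division by $t_n$ the cubes shrink to points. So $\mu$ gives mass at least $1-C\lambda^{1/12}$ to a finite set, and we let $\lambda\to0$.
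\end{proof}

\section{Sharpness of the estimates}\label{sharp}

When $\rho_*=0$, the length $\ell(T)$ is a constant times $T^{2/3}$. This rate is attained by the self-similar stars of Goldreich and Weber for $p=\kappa\rho^{4/3}$; see \cite{GW,HJ1}. When $\rho_*>0$, the logarithm is needed.

\begin{prop}
There is a smooth global solution of the incompressible free boundary problem, with positive pressure and $G=M=1$, such that
\[
\diam\D_t\sim2\Big(\frac{27}2\,t^2\log t\Big)^{1/3}\qquad\text{as }t\to\infty.
\]
Hence $\ell$ cannot be replaced by $o(\ell)$ in Theorem~\ref{main} or Theorem~\ref{final}.
\end{prop}

\begin{proof}
We use Dirichlet's solutions \cite{Ch}. The liquid has density $\rho_0=3/(4\pi)$ and fills the spheroid with semi-axes $a,b,b$, where $ab^2=1$. Its velocity is $u=(\dot ax_1/a,\dot bx_2/b,\dot bx_3/b)$. The equations reduce to a system with one degree of freedom, whose energy for $a>b$ is
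\[
E=\frac1{10}(\dot a^2+2\dot b^2)-\frac35\,\frac{\operatorname{arccosh}(a/b)}{\sqrt{a^2-b^2}}.
\]
We have $\Delta p=-\rho_0(|\nabla u|^2+4\pi\rho_0)<0$ and $p=0$ on the boundary, so $p>0$ inside. Thus \eqref{pressure} holds with $\rho_*=\rho_0$.

Take $E=0$, $a(0)>1$ and $\dot a(0)>0$. Then
\[
\Big(1+\frac1{2a^3}\Big)\dot a^2=\frac{6\operatorname{arccosh}(a^{3/2})}{\sqrt{a^2-a^{-1}}}\sim\frac{9\log a}a\qquad\text{as }a\to\infty.
\]
The solution is global, and integration gives $a^3\sim\frac{27}2t^2\log t$. In particular
\[
a(T/2)-\tfrac12\big(a(0)+a(T)\big)\sim\big(2^{-2/3}-2^{-1}\big)a(T),
\]
which is comparable to $\ell(T)$.
\end{proof}

\begin{prop}
Let $1<\gamma<4/3$, and replace $\Pi(\rho)$ by $\rho^\gamma$ in Definition~\ref{def}. Then there are solutions on $[1,3]$, with $G=M=1$ and with bounded density and support, for which the error in \eqref{convex} is arbitrarily large.
\end{prop}

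\begin{proof}
Take a collinear central configuration $c_1<\dots<c_N$ of $N$ masses $1/N$, with center of mass zero \cite{Mo}. The gravitational acceleration of the $i$th body is $-\lambda c_i$, for some $\lambda>0$. Put $L=c_N-c_1$. Since $\sum_i(c_{i+j}-c_i)\le jL$, the Cauchy--Schwarz inequality gives
\[
\lambda L^2\ge\frac\lambda N\sum_ic_i^2=\frac1{N^2}\sum_{j=1}^{N-1}\sum_{i=1}^{N-j}\frac1{c_{i+j}-c_i}\ge\frac1{N^2}\sum_{j=1}^{N-1}\frac{(N-j)^2}{jL}\ge\frac{c\log N}L.
\]
The points $x_i(t)=(9\lambda t^2/2)^{1/3}c_ie_1$ solve the $N$-body problem. Their diameter is $L_Nt^{2/3}$, where $L_N\ge c(\log N)^{1/3}$. At $t=2$ it exceeds the mean of its values at $t=1$ and $t=3$ by a fixed multiple of $L_N$.

We now replace the points by balls of small radius $a$. Fix an integer $k\ge1/(\gamma-1)$. Near $x_i$, with $y=x-x_i$, set
\[
\rho=\frac{b_k}{Na^3}\Big(1-\frac{|y|^2}{a^2}\Big)_+^k,\qquad u=\dot x_i,\qquad\sigma(y)=\int_{|y|}^a\rho(s)\,s\,ds,
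\]
where $b_k$ makes the mass of the ball equal to $1/N$. Let $p_0$ be the hydrostatic pressure of this ball in its own field. The density is radially decreasing, so $p_0\ge\sigma/(Na^3)$.

Let $\phi_i$ be the potential of the other balls. It coincides in the $i$th ball with that of the point masses, so $\ddot x_i=-\nabla\phi_i(x_i)$. Define
\[
\mathbb S=p_0I+\sigma\,\mathbb B,\qquad\mathbb B(y)=\int_0^1\nabla^2\phi_i(x_i+\tau y)\,d\tau.
\]
Since $\phi_i$ is harmonic in the ball, $\dv\mathbb B=0$. Also $\nabla\sigma=-\rho y$, and therefore
\[
\dv(\sigma\mathbb B)=-\rho\,\mathbb By=-\rho\big(\nabla\phi_i(x)-\nabla\phi_i(x_i)\big).
\]
It follows that $\rho\ddot x_i+\dv\mathbb S=-\rho\nabla\phi$, which is the momentum equation.

For fixed $N$, the matrix $\mathbb B$ stays bounded as $a\to0$. Since $3\gamma<4$ and $k\gamma\ge k+1$, for small $a$ we have
\[
\mathbb S\ge\frac\sigma{2Na^3}\,I\ge\frac{c}{N^2a^4}\Big(1-\frac{|y|^2}{a^2}\Big)_+^{k+1}I\ge\rho^\gamma I.
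\]
So this is a solution. The error in \eqref{convex}, for $m=0$ and one of $e=\pm e_1$, is at least $c(\log N)^{1/3}$.
\end{proof}

The stress in the last example has a small anisotropic part. We do not know whether Theorem~\ref{main} fails for exactly barotropic flows with $\gamma<4/3$.

\end{document}
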